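\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\IG}{IG}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
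\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Horospherical varieties of Picard number one]{Smooth horospherical varieties of Picard number one in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth projective horospherical varieties of Picard number one over an algebraically closed field of any characteristic $p>0$, with no restriction on the stabilizer group scheme. Exactly one of them is neither homogeneous nor on Pasquier's list from characteristic $0$: a Fano fourfold of degree $18$ in characteristic $3$, whose reduced connected automorphism group is $\PGL_3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article classifies the smooth projective horospherical varieties of Picard number one in every positive characteristic. In characteristic $0$ this was done by Pasquier \cite{Pas09}. Such a variety is either homogeneous or belongs to one of five families, and in the second case its automorphism group is non-reductive and has two orbits. These varieties have become basic examples of almost homogeneous Fano varieties (see, e.g., \cite{GPPS22}).

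Maccan and Terpereau \cite{MT25} began the study of horospherical subgroups in characteristic $p$. They set the analogue of Pasquier's theorem as the final goal of their program, with the hope of finding varieties that do not exist in characteristic $0$. The homogeneous case was already settled by Wenzel, Haboush--Lauritzen and Maccan \cite{Wen93,HL93,Mac1}.

\smallskip

Let $G$ be a connected reductive group. A normal $G$-variety is \emph{horospherical} if it has an open orbit $G/H$ such that the subgroup scheme $H$ contains the unipotent radical of a Borel subgroup. Following \cite{MT25}, we call $H$ \emph{strongly horospherical} if moreover its normalizer is parabolic. In characteristic $0$ the group $H$ is always smooth and strongly horospherical, and Pasquier's proof uses both facts. In characteristic $p$ both can fail, and this produces a new variety.

\begin{example}\label{ex:intro}
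Let $p=3$ and let $\Omega\subset\PP^{13}$ be the adjoint variety of $G_2$. The very special isogeny of $G_2$ induces a bijective morphism from $\Omega$ onto the quadric $\mathbf{Q}^5$. Let $V_{18}$ be the preimage of the hyperplane section $\mathbf{Q}^4$ that is stable under $\SL_3\subset G_2$. Then $V_{18}$ is a smooth Fano fourfold of Picard number one, index $2$ and degree $18$. It is horospherical under the group $\PGL_3$ generated by the short root subgroups (Proposition~\ref{prop:V18}).
\end{example}

Our main result says that there is no other new example. The varieties $X(G,\alpha,\beta)$ are recalled in Section~\ref{sec:pasquier}; their construction does not depend on the characteristic.

\begin{theorem}\label{th:main}
Over an algebraically closed field of characteristic $p>0$, the smooth projective horospherical varieties of Picard number one are exactly the following, and the three classes are disjoint.
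\begin{enumerate}[\rm(1)]
\item The projective varieties of Picard number one that are homogeneous under a semisimple group.
\item The varieties $X(G,\alpha,\beta)$, where $(G,\alpha,\beta)$ is one of
\begin{gather*}
(B_m,\alpha_{m-1},\alpha_m)\ \ (m\geq3),\qquad (B_3,\alpha_1,\alpha_3),\qquad (C_m,\alpha_i,\alpha_{i+1})\ \ (1\leq i<m),\\
(F_4,\alpha_2,\alpha_3),\qquad (G_2,\alpha_1,\alpha_2).
\end{gather*}
\item If $p=3$, the fourfold $V_{18}$.
\end{enumerate}
Moreover $\Aut^\circ(V_{18})_{\red}=\PGL_3$, and this group has three orbits on $V_{18}$.
\end{theorem}

By \cite{Mac1}, the varieties in (1) are the usual flag varieties of Picard number one, together with one further $G_2$-variety when $p=2$. We also determine the actions.

\begin{theorem}\label{th:equivariant}
Let $X$ be a smooth projective horospherical $G$-variety of Picard number one. Assume that $G$ is not transitive on $X$, and that $X$ is neither a projective space nor an odd-dimensional quadric. Then some simple factor of $G$ has the same orbits as $G$. Replace $G$ by the simply-connected cover of the image of this factor in $\Aut(X)$. Then, up to an automorphism of $G$, either $X\simeq X(G,\alpha,\beta)$ for one of the triples \eqref{eq:list}, or $X$ is one of the following $G$-varieties:
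\begin{enumerate}[\rm(E1)]
\item $p=3$, $G=\SL_3$ and $X=V_{18}$;
\item $p=2$, $G=\Spin_{2m}$ with $m\geq3$, and $X$ is the Lagrangian Grassmannian $\LG(m,2m)$;
\item $p=2$, $G=\Spin_{2m+1}$, and $X$ is the odd symplectic Grassmannian $\IG(i+1,2m+1)$ with $1\leq i<m$.
\end{enumerate}
In these three cases the generic stabilizer is not strongly horospherical.
\end{theorem}

\begin{remark}
The main theorem of \cite{MT25} states that all horospherical subgroups are strongly horospherical when $p\geq3$. Case (E1) shows that this is false for $p=3$, and one can also see this directly. In $\mathfrak{sl}_3$ the two simple roots have the same differential. Hence the upper triangular matrices and $E_{21}+E_{32}$ span a restricted Lie subalgebra $\mathfrak h$. It is stable under the unitriangular group $U$, but not under the diagonal torus. The product of $U$ with the height one subgroup attached to $\mathfrak h$ is therefore horospherical but not strongly horospherical. The argument of \cite[\S~3]{MT25} inverts a Cartan matrix, and the Cartan matrix of $A_2$ is singular modulo $3$. We use no result of \cite{MT25}.
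\end{remark}

\begin{remark}
Being a hyperplane section of $\Omega$, the variety $V_{18}$ lifts to a Fano--Mukai fourfold of genus $10$ in characteristic $0$ \cite{Muk89}. Its group action does not lift, since the automorphism group of such a fourfold has dimension at most $4$ \cite{PZ22}.
\end{remark}

The expected route to Theorem~\ref{th:main} is to classify the subgroups $H$ and then apply Luna--Vust theory \cite{Kno91}. We argue in the opposite direction. We first compute the tangent weights of $X$ at the fixed points of a maximal torus, using the congruences that hold along invariant curves. These weights give the length of $H$ over a known subgroup, and this suffices to identify $H$. Such congruences are a standard tool for torus actions (see, e.g., \cite{Tol10}). The division into two cases in Section~\ref{sec:orbits} is modelled on \cite{Pas09}, and blowing up the closed orbits is familiar from \cite{Pas09,GPPS22}.

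\subsection{Outline of the article}
Section~\ref{sec:parabolic} collects what we need on parabolic subgroup schemes, and Section~\ref{sec:examples} constructs the varieties of the list. In Section~\ref{sec:orbits} we reduce to two cases, called split and linked. The split case is treated in Section~\ref{sec:split}. The linked case is treated in Section~\ref{sec:linked}, where the two theorems are proved.

\subsection{Notation and setting}
The base field $\K$ is algebraically closed of characteristic $p>0$. Subgroups, kernels and stabilizers are scheme-theoretic. Passing to a central cover, we take $G$ to be the product of a torus and of simply-connected simple groups, so that all line bundles on a smooth $G$-variety can be linearized.

We fix a Borel subgroup $B=TU$, with opposite $B^-$, and write $\Delta$ for the set of simple roots and $W$ for the Weyl group. A root $\gamma$ has a root subgroup $U_\gamma$ and a root space $\g_\gamma=\K X_\gamma\subset\g=\Lie(G)$. A simple root $\alpha$ has a fundamental weight $\varpi_\alpha$ and a maximal smooth parabolic subgroup $P^\alpha\not\supset U_{-\alpha}$. The numbering $\alpha_i$ and the coordinates $\varepsilon_i$ are those of \cite{Bou}. We put $M=X^*(T)\otimes\R$ and give it a $W$-invariant scalar product.

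We use two standard facts. First, if a diagonalizable group scheme $S$ acts on a smooth variety $X$, then $X^S$ is smooth with tangent spaces $(T_xX)^S$, and the $S$-module $T_xX$ is locally constant on $X^S$. Second, if $X$ is smooth and projective and $X^T$ is finite, then a general one-parameter subgroup of $T$ decomposes $X$ into affine cells, one for each fixed point \cite{BB73}. In particular $X$ is then rational and $\Pic(X)$ is free.

\section{Parabolic subgroups and their tangent weights}\label{sec:parabolic}

Let $Q\supset B$ be a subgroup of $G$. For a positive root $\gamma$ with $U_{-\gamma}\not\subset Q$, let $q_Q(\gamma)$ be the order of the finite group scheme $Q\cap U_{-\gamma}$. It is a power of $p$, and $q_Q(\gamma)>1$ if and only if $\g_{-\gamma}\subset\Lie(Q)$. The function $q_Q$ is invariant under the Weyl group of $Q_{\red}$. By \cite[Proposition~4 and Theorem~10]{Wen93}, multiplication gives an isomorphism of schemes
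\[
\prod_\gamma (Q\cap U_{-\gamma})\times Q_{\red}\simeq Q .
\]
Thus $q_Q$ determines $Q$, and $G/Q_{\red}\to G/Q$ has degree $\prod_\gamma q_Q(\gamma)$.

\begin{lemma}\label{lem:weights}
The tangent weights of $G/Q$ at the base point are the $-q_Q(\gamma)\gamma$.
\end{lemma}

\begin{proof}
The orbit $U_{-\gamma}/(Q\cap U_{-\gamma})$ is a smooth $T$-stable curve with this tangent weight. These weights are distinct and there are $\dim G/Q$ of them.
\end{proof}

Let $G$ be simple. If its Dynkin diagram has an edge of multiplicity $p$, there is a \emph{very special isogeny} from $G$ onto the simply-connected group with the dual root system \cite{BT73}, \cite[Chapter~7]{CGP15}. It is the Frobenius morphism on short root subgroups and an isomorphism on long ones. Its kernel $K$ has height one, and $\Lie(K)$ is spanned by the $\g_\gamma$ and the $[\g_\gamma,\g_{-\gamma}]$ with $\gamma$ short.

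\begin{theorem}[{\cite{Wen93,HL93,Mac1}; see \cite[\S~1.2]{Mac2}}]\label{th:maccan}
Let $G$ be simple and $Q_{\red}=P^\alpha$. Exclude the case where $p=2$, $G$ has type $G_2$ and $\alpha$ is short. Then $Q=\ker(\xi)P^\alpha$, where $\xi$ is a composition of Frobenius morphisms and very special isogenies. In particular, $G/Q$ is a usual flag variety, and either $Q=P^\alpha$, or $Q=KP^\alpha$, or $\Lie(Q)=\g$.
\end{theorem}

For $Q=KP^\alpha$, the function $q_Q$ equals $p$ on short roots and $1$ on long roots.

\section{Pasquier's varieties and three exotic actions}\label{sec:examples}

\subsection{Pasquier's varieties}\label{sec:pasquier}
Let $G$ be simple. Two distinct simple roots $\alpha,\beta$ form a \emph{Pasquier pair} if $\beta$ is the first vertex of a component of $\Delta\setminus\{\alpha\}$ of type $A_k$ or $C_k$, and the same holds with $\alpha$ and $\beta$ exchanged. Up to order and diagram automorphisms, these pairs are
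\begin{equation}\label{eq:list}
\begin{gathered}
(A_m,\alpha_1,\alpha_m),\quad (A_m,\alpha_i,\alpha_{i+1}),\quad (D_m,\alpha_{m-1},\alpha_m),\\
(B_m,\alpha_{m-1},\alpha_m),\ \ (B_3,\alpha_1,\alpha_3),\ \ (C_m,\alpha_i,\alpha_{i+1}),\ \ (F_4,\alpha_2,\alpha_3),\ \ (G_2,\alpha_1,\alpha_2).
\end{gathered}
\end{equation}
Choose $G$-modules $V_\alpha,V_\beta$ with $B$-eigenvectors $v_\alpha,v_\beta$ of weights $\varpi_\alpha,\varpi_\beta$, whose lines have smooth stabilizers; the Weyl modules will do. Following \cite{Pas09}, put
\[
X(G,\alpha,\beta)=\overline{G\cdot[v_\alpha+v_\beta]}\subset\PP(V_\alpha\oplus V_\beta).
\]
The stabilizer of $[v_\alpha+v_\beta]$ is the kernel of $\varpi_\beta-\varpi_\alpha\colon P^\alpha\cap P^\beta\to\Gm$.

\begin{proposition}\label{prop:pasquier}
The variety $X(G,\alpha,\beta)$ is smooth, has Picard number one, and does not depend on $V_\alpha$ and $V_\beta$. It is homogeneous exactly for the triples in the first line of \eqref{eq:list}.
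\end{proposition}

\begin{proof}
The span $N$ of $P^\alpha v_\beta$ is the standard representation of a factor $\SL_{k+1}$ or $\Sp_{2k}$ of the Levi subgroup of $P^\alpha$, so its nonzero vectors form one orbit. Let $N'$ be $N$ twisted by $-\varpi_\alpha$. Then the complement of $\PP(V_\beta)$ in $X(G,\alpha,\beta)$ is the vector bundle $G\times^{P^\alpha}N'$ over $Y=G/P^\alpha$. By symmetry, $X(G,\alpha,\beta)$ is the union of two vector bundles of rank at least $2$, glued along the open orbit. This proves the first sentence.

In the first line of \eqref{eq:list}, the sum of the two Weyl modules is the restriction of the vector representation of $\SO_{2m+2}$, of the $\SL_{m+2}$-module $\bigwedge^{i+1}\K^{m+2}$, or of a half-spin representation of $\Spin_{2m+2}$. The point $[v_\alpha+v_\beta]$ lies in the closed orbit of the larger group. Comparing dimensions, $X(G,\alpha,\beta)$ equals this orbit: a quadric, a Grassmannian or a spinor variety.

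In the second line, order the pair so that $\alpha$ is $\alpha_m$, $\alpha_3$, $\alpha_i$, $\alpha_3$, $\alpha_1$ respectively. Let $\gamma$ be $\varepsilon_1$, $\varepsilon_1$, $\varepsilon_i+\varepsilon_{i+1}$, $\alpha+\beta$, $\alpha+\beta$. Then $\gamma$ is conjugate to $\alpha$ under the Weyl group of $P^\alpha$, and $\langle\varpi_\beta,\gamma^\vee\rangle\geq2$. So some weight of $N'$ is positive on $\alpha^\vee$, and hence so is its lowest weight.

If the normal bundle $G\times^{P^\alpha}N'$ of $Y$ had a nonzero section, the simple $P^\alpha$-module $N'$ would be a quotient of a simple $G$-module. Its lowest weight would then be antidominant, which it is not. Thus $Y$ is an isolated point of the Hilbert scheme, and every smooth connected group acting on $X(G,\alpha,\beta)$ preserves $Y$.
\end{proof}

\subsection{A fourfold in characteristic three}
Let $p=3$, let $\widehat G$ have type $G_2$, and let $\pi\colon\widehat G\to\overline G$ be the very special isogeny. The highest short root $\overline\theta$ of $\overline G$ pulls back to the highest root $\theta$ of $\widehat G$. So $\pi$ induces a finite bijective morphism
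\[
f\colon\Omega=\widehat G/P^{\alpha_2}\longrightarrow\overline G/P^{\alpha_1}=\mathbf{Q}^5=\{z^2+x_1y_1+x_2y_2+x_3y_3=0\}\subset\PP^6,
\]
and $h=f^*\cO(1)$ is the very ample generator of $\Pic(\Omega)$. Here $z$ is the coordinate of weight zero. It is invariant under the subgroup $\SL_3\subset\overline G$ generated by the long root subgroups. The roots of $\pi^{-1}(\SL_3)_{\red}$ are the short roots of $\widehat G$. They span the character lattice, so this group is $\PGL_3$. Let $V_{18}\subset\Omega$ be the zero scheme of $f^*z$.

\begin{proposition}\label{prop:V18}
The scheme $V_{18}$ is a smooth horospherical $\PGL_3$-variety of Picard number one, with canonical class $-2h$ and $h^4=18$. The action is faithful and has three orbits. The two closed orbits are isomorphic to $\PP^2$ and are exchanged by an automorphism of $V_{18}$. The variety $V_{18}$ is not homogeneous.
\end{proposition}

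\begin{proof}
The singular locus is closed and $T$-stable, so it suffices to check smoothness at the $T$-fixed points. The normalizer of $T$ in $\widehat G$ preserves $V_{18}$ and permutes these points transitively, so we only consider the base point $o$. Since $\theta$ is long, $f$ maps $U_{-\theta}\,o$ isomorphically onto $U_{-\overline\theta}\,f(o)$. The latter curve is an open subset of the conic in the plane of weights $\overline\theta,0,-\overline\theta$, and $z$ vanishes on it to order one at $f(o)$. Hence $V_{18}$ is smooth at $o$.

The quadric $\mathbf{Q}^4=\{z=0\}$ is $X(A_2,\alpha_1,\alpha_2)$, and $V_{18}\to\mathbf{Q}^4$ is finite, bijective and equivariant. So $V_{18}$ is horospherical, with three orbits and Picard number one. The closed orbits pass through $T$-fixed points of $\Omega$, and a root subgroup either fixes such a point or meets its stabilizer trivially. They are therefore the projective plane and its dual, with the standard faithful actions of $\PGL_3$. A representative of $-1$ in the Weyl group of $\widehat G$ exchanges them.

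The fivefold $\Omega$ has canonical class $-3h$ and $h^5=18$, and adjunction gives the invariants of $V_{18}$. In particular $h$ generates $\Pic(V_{18})$. By Theorem~\ref{th:maccan}, a homogeneous Fano fourfold of Picard number one in characteristic $3$ is $\PP^4$ or $\mathbf{Q}^4$, and neither has degree $18$.
\end{proof}

\subsection{Two actions in characteristic two}
Let $p=2$. The polar form of a quadratic form $\phi$ is alternating. On a subspace that is isotropic for the polar form, $\phi$ is the square of a linear form. We write $e_j,f_j$ for hyperbolic pairs.

\begin{example}\label{ex:LG}
The group $\SO_{2m}\subset\Sp_{2m}$ acts on $\LG(m,2m)$ with central kernel. The Lagrangian subspaces on which $\phi$ vanishes form two closed orbits. The others form the open orbit, which contains the $U$-fixed point $\langle e_1,\dots,e_{m-1},e_m+f_m\rangle$.
\end{example}

\begin{example}\label{ex:IG}
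Let $\SO_{2m+1}$ act on $\K^{2m+1}$, let $e_0$ span the radical of the polar form, and let $1\leq i<m$. The isotropic subspaces of dimension $i+1$ for this form make up the odd symplectic Grassmannian $\IG(i+1,2m+1)$ of \cite{Mih07}. Its Pl\"ucker embedding identifies it with $X(C_m,\alpha_i,\alpha_{i+1})$.

The group $\SO_{2m+1}$ has three orbits on it. The open one contains the $U$-fixed point $\langle e_1,\dots,e_i,e_{i+1}+e_0\rangle$. The subspaces containing $e_0$ form the closed orbit with stabilizer $KP^{\alpha_i}$. The subspaces on which $\phi$ vanishes form the closed orbit with stabilizer $P^{\alpha_{i+1}}$; in particular the kernel of the action is central.
\end{example}

\section{Orbits and reduction to two cases}\label{sec:orbits}

From now on, $X$ is a smooth projective horospherical $G$-variety of Picard number one. Let $x$ be a $U$-fixed point of the open orbit, and $H$ its stabilizer. Let $Z$ be the closure of $Tx$, and $r=\dim Z$. Since $Z$ is $B$-stable, $X=GZ$. If $r=0$ then $X$ is homogeneous, so we assume $r\geq1$.

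\subsection{Orbits}
The next result only involves $H_{\red}$ and is well known in characteristic $0$.

\begin{proposition}\label{prop:orbits}
The set $X^T$ is finite, so $\Pic(X)$ has an ample generator $L$. For $v\in X^T$, let $\mu_v$ be the weight of the fibre of $L^{-1}$ at $v$.
\begin{enumerate}[\rm(1)]
\item The variety $Z$ has $r+1$ fixed points $y_0,\dots,y_r$, any two of which are joined by a $T$-stable curve in $Z$. Their weights $\mu_0,\dots,\mu_r$ are dominant and affinely independent.
\item The closed orbits are the $Y_j=Gy_j$. They are distinct and contain all the $T$-fixed points.
\item The reduced stabilizer $P_j$ of $y_j$ is the parabolic subgroup attached to $\mu_j$. It is either $G$ or $P^{\beta_j}$ for some $\beta_j\in\Delta$, and the $\beta_j$ are distinct.
\item The group $P=\bigcap_jP_j$ acts on $Z$ through a torus, and $G\times^PZ\to X$ is bijective over the open orbit.
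\end{enumerate}
\end{proposition}

\begin{proof}
Embed $X$ equivariantly in some $\PP(V)$ and write $x=[\sum v_\lambda]$, where the $v_\lambda$ are $B$-eigenvectors of distinct weights. The convex hull $\Pi$ of these dominant weights has dimension $r$, and the $T$-orbits $Z_F\subset Z$ correspond to its faces $F$. Let $P_F$ be the smooth parabolic subgroup attached to the simple roots orthogonal to $F$. It preserves each line $\K v_\lambda$ with $\lambda\in F$, so it acts on $Z_F$ through a torus.

Suppose that $z\in Z_F$ and $gz\in Z$. Write $g=unu'$, with $u,u'\in U$ and $n$ a representative of $w\in W$. As $U$ fixes $Z$ pointwise, $gz=nz$, and the weights $w\lambda$ occurring in this point are dominant. So $w$ fixes $F$ pointwise and $g\in P_F$. Hence the $G$-orbits $GZ_F$ are distinct, and $G\times^{P_F}Z_F\to GZ_F$ is bijective. It is finite, being an equivariant map of homogeneous spaces. It follows that $X^T=W\cdot Z^T$ is finite, and we obtain (2) and (4).

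Let $\Sigma$ be the set of simple roots not orthogonal to $\Pi$, and let $s$ be the number of facets $F$ with $P_F=P_\Pi$. The open set $B^-x$ is a finite bijective image of the product of an affine space and an $r$-dimensional torus. Its class group is thus torsion, and its units modulo constants have rank $r$. Its complement contains $|\Sigma|+s$ prime divisors: those coming from the Schubert divisors of $G/P_\Pi$, and the $G$-stable ones. Hence $|\Sigma|+s=r+1$.

Each facet with $P_F\neq P_\Pi$ is $\Pi\cap\beta^\perp$ for some $\beta\in\Sigma$. So $\Pi$ has at most $r+1$ facets. It is therefore a simplex, and the roots in $\Sigma$ cut out distinct facets. Each of them is orthogonal to all vertices except the opposite one. This gives (1) and (3).
\end{proof}

\subsection{Normal weights}
A flag variety has Schubert cells of every dimension, so its Euler characteristic is at least its dimension plus one. Call a vertex $\beta$ of a connected Dynkin diagram \emph{thin} if equality holds for the quotient by $P^\beta$. The thin vertices are the ends of $A_k$, the first vertex of $B_k$ and of $C_k$, and both vertices of $G_2$.

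\begin{proposition}\label{prop:normal}
Fix $j$. Let $W_j$ and $\Delta_j$ be the Weyl group and the set of simple roots of the Levi subgroup of $P_j$, and let $N_j$ be the normal space to $Y_j$ at $y_j$.
\begin{enumerate}[\rm(1)]
\item The space $N_j$ has exactly one weight, of multiplicity one, on each ray $\R_{>0}\,w(\mu_k-\mu_j)$ with $k\neq j$ and $w\in W_j$. It has no other weight.
\item The $\beta_k$ with $k\neq j$ are thin vertices of distinct components of $\Delta_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Near $y_j$, the ideal of $Y_j$ is generated by $T$-eigenfunctions lifting a basis of $N_j^\vee$. One of them is nonzero on the curve joining $y_j$ to $y_k$. So $N_j$ has a weight on the ray of $\mu_k-\mu_j$, and hence on each of its $W_j$-translates. The vectors $\mu_k-\mu_j$ are linearly independent and $\Delta_j$-dominant, so different $k$ give different rays. Therefore
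\[
\dim N_j\ \geq\ \sum_{k\neq j}|W_j\mu_k|\ \geq\ \sum_{k\neq j}\bigl(1+\dim P_j/(P_j\cap P_k)\bigr)\ \geq\ r+\dim P_j/P\ =\ \dim N_j .
\]
Equality in the first step gives (1), and equality in the second gives thinness. Equality in the third says that no root of the Levi subgroup has two of the $\beta_k$ in its support.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
One of the following holds.
\begin{itemize}
\item \emph{Split case.} The $\beta_j$ are thin vertices of distinct components of $\Delta$.
\item \emph{Linked case.} We have $r=1$, and $\beta_0,\beta_1$ lie in one component of $\Delta$. They form a Pasquier pair, or one of the pairs $(B_m,\alpha_i,\alpha_{i+1})$, $(C_3,\alpha_1,\alpha_3)$, $(F_4,\alpha_1,\alpha_4)$.
\end{itemize}
\end{corollary}

\begin{proof}
Suppose that $\beta_k$ and $\beta_l$ lie in the same component, at minimal distance from each other. If there were a third index $j$, they would lie in the same component of $\Delta_j$. So $r=1$.

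If $\beta_0$ and $\beta_1$ are adjacent, thinness forces the diagram to be a chain, and in type $F_4$ it only allows $(\alpha_2,\alpha_3)$. Otherwise both are ends of the diagram, and removing either one leaves a chain in which the other is thin. This leaves $(A_m,\alpha_1,\alpha_m)$, $(D_m,\alpha_{m-1},\alpha_m)$, and the two ends of $B_3$, $C_3$ or $F_4$.
\end{proof}

\section{The split case gives projective spaces and quadrics}\label{sec:split}

Assume that we are in the split case, and let $n=\dim X$. Then $|X^T|=\sum_j(\dim Y_j+1)=n+1$. If every $Y_j$ is a point, then $X=Z$ is a smooth toric variety of Picard number one, hence a projective space. We exclude this case below.

If $Y_j$ is not a point, let $M_j\subset M$ be the span of the component of $\Delta$ containing $\beta_j$. For $v\in Y_j^T$ we have $\mu_v=z_j+\nu_v$, where $z_j$ is $W$-invariant and $\nu_v\in M_j$. By thinness, the $\nu_v$ are the vertices of a regular simplex, cross-polytope or hexagon centred at $0$. For $v\notin Y_j$, the $M_j$-component of $\mu_v$ is zero. In particular all the $\mu_v$ are distinct.

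We divide $X^T$ into \emph{blocks}: the sets $Y_j^T$ with $\dim Y_j>0$, and the set of $G$-fixed points if it is not empty. There are at least two blocks.

\subsection{Degrees of invariant curves}

\begin{lemma}\label{lem:degrees}
Any two points $v\neq w$ of $X^T$ lie on a smooth $T$-stable rational curve $C_{vw}$, of $L$-degree $d(v,w)$, such that the tangent weights of $X$ at $v$ are the
\[
(\mu_w-\mu_v)/d(v,w),\qquad w\neq v .
\]
If three fixed points have collinear weights, then their three degrees are equal.
\end{lemma}

\begin{proof}
The root curves through $v\in Y_j^T$ join $v$ to the $\dim Y_j$ other points of $Y_j^T$. The $W$-translates of the curves in $Z$ join $v$ to all the remaining fixed points. By Lemma~\ref{lem:weights} and Proposition~\ref{prop:normal}, the tangent weights at $v$ are positive multiples of the $\mu_w-\mu_v$, one for each $w\neq v$.

An affine line contains at most three of the $\mu_u$. Indeed, the weights of the $G$-fixed points are affinely independent. If the line contains the weight of a point of a block $Y_j^T$, then it contains at most two such weights, since these lie on a sphere. It also contains at most one point with zero $M_j$-component.

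Consider the largest subtorus of $T$ on which $\mu_w-\mu_v$ is trivial, and the component through $v$ of its fixed locus. The $T$-fixed points of this component are those whose weights lie on the line through $\mu_v$ and $\mu_w$. Its dimension is their number minus one. So it is $\PP^1$, or a smooth rational surface of Euler characteristic $3$, that is, $\PP^2$. Take for $C_{vw}$ the line through $v$ and $w$ in it.
\end{proof}

\begin{lemma}\label{lem:matching}
There is an integer $d$ such that one of the following holds.
\begin{enumerate}[\rm(a)]
\item We have $d(v,w)=d$ for all $v\neq w$.
\item There is a fixed point free involution $v\mapsto v^*$ of $X^T$, preserving the blocks, such that $\mu_v+\mu_{v^*}$ is constant, $d(v,v^*)=2d$, and $d(v,w)=d$ for $w\neq v,v^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: pairs in different blocks.} For $j\neq k$, the group $W$ is transitive on $Y_j^T\times Y_k^T$, so $d(v,w)$ has a constant value $d_{jk}$ there. Let $i,j,k$ be distinct, with $\dim Y_i>0$. The maximal torus of the simple factor containing $\beta_i$ fixes $C_{y_jy_k}$ pointwise. Its nonzero tangent weights are the $\nu_w/d_{ij}$ at $y_j$ and the $\nu_w/d_{ik}$ at $y_k$, for $w\in Y_i^T$. Hence $d_{ij}=d_{ik}$. It follows that all pairs in different blocks have the same degree $d$.

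Say that $w$ is a \emph{partner} of $v$ if $d(v,w)\neq d$. Partners lie in the same block.

\smallskip
\textbf{Step 2: comparing partners.} Let $v\in Y_j^T$ with $\dim Y_j>0$, let $v'$ lie in another block, and put $\tau=(\mu_{v'}-\mu_v)/d$. The group $\ker\tau$ fixes $C_{vv'}$ pointwise, so the tangent weights at $v$ and $v'$ agree modulo $\Z\tau$. They would also agree if all degrees were equal to $d$. Subtracting, we obtain in the group ring of $M/\Z\tau$
\begin{equation}\label{eq:partners}
\sum_{w}\Bigl(e^{\frac{\mu_w-\mu_v}{d(v,w)}}-e^{\frac{\mu_w-\mu_v}{d}}\Bigr)
=\sum_{w'}\Bigl(e^{\frac{\mu_{w'}-\mu_{v'}}{d(v',w')}}-e^{\frac{\mu_{w'}-\mu_{v'}}{d}}\Bigr),
\end{equation}
where $w$ and $w'$ run over the partners of $v$ and $v'$. By the last assertion of Lemma~\ref{lem:degrees}, all exponents are nonzero in $M/\R\tau$.

If two of the vectors $\mu_w-\mu_v$ lie on the same ray of $M/\R\tau$, then they are equal in $M/\R\tau$. When $\tau\notin M_j$, this holds because $M_j$ injects into the quotient and the $\nu_w$ lie on a sphere. When $\tau\in M_j$, we have $\R\tau=\R\nu_v$, and for each of our three polytopes the nonzero images of the vertices in $M_j/\R\nu_v$ all have the same length.

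The vectors $\mu_{w'}-\mu_{v'}$ lie on distinct rays of $M/\R\tau$. Indeed, no three weights of a block are collinear, and these vectors have zero $M_j$-component whereas $\tau$ does not.

So there is no cancellation within either side of \eqref{eq:partners}. The negative terms then match the partners of $v$ with those of $v'$, in such a way that $\mu_w-\mu_{w'}=t(\mu_v-\mu_{v'})$ for some $t\in\R$. Taking $M_j$-components gives $\nu_w=t\nu_v$. Thus $t=-1$ and
\[
\nu_w=-\nu_v,\qquad \mu_v+\mu_w=\mu_{v'}+\mu_{w'} .
\]
In particular $v$ and $v'$ have at most one partner each. If they have one, the positive terms show that $d(v,w)$ and $d(v',w')$ have the same value $d'$. The two exponents differ by $(2d/d')\tau$, so $d'$ divides $2d$.

\smallskip
\textbf{Step 3: conclusion.} Suppose that (a) fails. By Step~2, every fixed point $v$ has a unique partner $v^*$, and both $\mu_v+\mu_{v^*}$ and $d'=d(v,v^*)$ are constant. Translate the weights so that $\mu_{v^*}=-\mu_v$; then all $z_j$ vanish.

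Take $v$ and $v'$ as in Step~2, and compare the tangent weights at the two ends of $C_{vv^*}$. We find $u\neq v,v^*$ with
\[
(\mu_{v'}-\mu_v)/d\equiv(\mu_u+\mu_v)/d\pmod{\Z\cdot2\mu_v/d'} .
\]
Then $\mu_u-\mu_{v'}\in M_j$. As $\mu_{v'}$ is nonzero and orthogonal to $M_j$, this forces $u=v'$. So $d$ divides $d'$, and $d'=2d$.
\end{proof}

\subsection{Identification of the variety}

\begin{proposition}\label{prop:split}
In the split case, $X$ is a projective space or an odd-dimensional quadric.
\end{proposition}

\begin{proof}
Let $\mu_v$ be a vertex of the convex hull of the weights. Choose a general one-parameter subgroup whose pairing with $\mu_w$ is smallest for $w=v$. There are $n+1$ cells, hence one in each dimension, and the cell of $v$ is open. Its complement $D_v$ is the closure of the cell of codimension one, and so $D_v\in|L|$. If $w$ is the fixed point of this last cell, then $C_{vw}$ meets $D_v$ only at $w$, and transversally. Hence $d(v,w)=1$, and $d=1$ in Lemma~\ref{lem:matching}.

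In case (a), the sum of the tangent weights at any fixed point $v$ is $-(n+1)\mu_v$ plus a constant. So $\omega_X^{-1}=L^{n+1}$. By the theorem of Kachi and Koll\'ar \cite{KK00}, a smooth projective $n$-fold with this property is $\PP^n$, in any characteristic.

In case (b), $n$ is odd. Translate the weights so that $\mu_{v^*}=-\mu_v$. The sum of the tangent weights at $v$ is now $-n\mu_v$, so $\omega_X^{-1}=L^n$. The localization formula \cite{EG98}, applied to $\prod_{w\neq v}(c_1^T(L)+\mu_w)$, shows that $L$ has degree $\prod_{w\neq v}d(v,w)=2$.

By affine independence there are at most two $G$-fixed points. So the weights of the different blocks lie on spheres centred at $0$ in mutually orthogonal subspaces, and every $\mu_v$ is a vertex of the convex hull. As $v\notin D_v$, the base locus of $|L|$ has no $T$-fixed point, so it is empty.

Then $n+1$ general sections of $L$ define a finite flat morphism $g\colon X\to\PP^n$ of degree $2$. Since $n\geq2$, we have $g_*\cO_X=\cO\oplus\cO(-k)$ for some $k$, and $\omega_X=L^{k-n-1}$. Hence $k=1$ and $X$ is a quadric.
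\end{proof}

\begin{remark}
Quadrics do occur for $p=2$. The quadric of dimension $2a+2b-1$ projects bijectively onto $\PP(\K^{2a}\oplus\K^{2b})$, and it is horospherical under $\SO_{2a+1}\times\SO_{2b+1}$.
\end{remark}

\section{The linked case and the classification}\label{sec:linked}

Assume now that we are in the linked case. The simple factor containing $\beta_0$ and $\beta_1$ has the same three orbits as $G$. We replace $G$ by the simply-connected cover of the image of this factor in $\Aut(X)$. Thus \emph{$G$ is simple and acts with central kernel}, and we are still in the linked case.

Write $\alpha=\beta_0$ and $\beta=\beta_1$, so that $P=P^\alpha\cap P^\beta$. Let $Q_j$ be the stabilizer of $y_j$. Let $\Psi$ be the set of positive roots outside the Levi subgroup of $P$. Let $\Psi_\alpha\subset\Psi$ consist of the roots whose support omits $\beta$, and $\Psi_\beta\subset\Psi$ of those whose support omits $\alpha$.

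\subsection{Blowing up the closed orbits}
Let $\widetilde X$ be the blow-up of $X$ along $Y_0\sqcup Y_1$, with exceptional divisors $E_0,E_1$. The strict transform $C$ of the curve $Z$ consists of $Tx$ and of two $P$-fixed points $o_j\in E_j$. Let $R_j$ be the stabilizer of $o_j$, and let $\chi_j$ be the character of $R_j$ on the normal line to $E_j$. Put $q_j=q_{R_j}$.

\begin{lemma}\label{lem:blowup}
We have $E_j=G/R_j$ and $(R_j)_{\red}=P$. There are integers $a,b>0$ such that
\[
\chi_0=b\varpi_\beta-a\varpi_\alpha ,
\]
and $\chi_1$ is a negative multiple of $\chi_0$. Moreover
\[
q_0(\gamma)=\begin{cases}\langle\chi_0,\gamma^\vee\rangle&\text{if }\gamma\in\Psi_\beta,\\ q_{Q_0}(\gamma)&\text{if }\gamma\in\Psi\setminus\Psi_\beta,\end{cases}
\qquad
q_1(\gamma)=\begin{cases}\langle\chi_1,\gamma^\vee\rangle&\text{if }\gamma\in\Psi_\alpha,\\ q_{Q_1}(\gamma)&\text{if }\gamma\in\Psi\setminus\Psi_\alpha.\end{cases}
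\]
\end{lemma}

\begin{proof}
The point $o_0$ is a $B$-stable line in $N_0$, of weight $\chi_0$. This weight is $\Delta_0$-dominant, so it is a positive multiple of $\mu_1-\mu_0$ by Proposition~\ref{prop:normal}. Hence the reduced stabilizer of $o_0$ is $P$. As $\dim P^\alpha/P=\dim\PP(N_0)$, the group $P^\alpha$ is transitive on $\PP(N_0)$, and $E_0$ is homogeneous.

The tangent weights of $E_0$ at $o_0$ are those of $Y_0$ together with those of $\PP(N_0)$. The latter are the $s_\gamma\chi_0-\chi_0$ for $\gamma\in\Psi_\beta$. Now apply Lemma~\ref{lem:weights}. The case of $E_1$ is symmetric.
\end{proof}

It follows that the morphism $\psi\colon G\times^PC\to\widetilde X$ is finite and bijective.

\begin{lemma}\label{lem:surface}
The curve $C$ is isomorphic to $\PP^1$, and one of the following holds.
\begin{enumerate}[\rm(a)]
\item We have $\chi_1=-\chi_0$, and $C$ is transversal to $E_0$ and $E_1$. If a positive root $\rho$ is proportional to $\chi_0$, then $q_0(\rho)=q_1(\rho)$.
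\item We have $p=2$, and there are a positive root $\rho$ and an index $j$ such that $C$ is transversal to $E_j$ and
\[
\chi_j=q_{1-j}(\rho)\rho,\qquad \chi_{1-j}=-2\chi_j,\qquad q_j(\rho)=2q_{1-j}(\rho).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F\subset\widetilde X$ be the component containing $C$ of the fixed locus of the torus $(\ker\chi_0|_T)^\circ_{\red}$. If no root is proportional to $\chi_0$, then $F$ is a smooth curve with tangent weights $\chi_0$ and $\chi_1$. So $F=C$ and (a) holds.

Otherwise, let $\rho$ be the positive root proportional to $\chi_0$; it lies in $\Psi$. By symmetry we may assume that $\chi_0$ is a positive multiple of $\rho$. Now $F$ is a smooth surface, stable under the group $G_\rho$ generated by $U_{\pm\rho}$. It is the bijective image of $G_\rho\times^{B\cap G_\rho}C$. So it has four $T$-fixed points and is a Hirzebruch surface.

The orbits $\Gamma_j=G_\rho\,o_j$ are disjoint smooth rational curves in $F$. At $o_j$, the curve $\Gamma_j$ has tangent weight $-q_j(\rho)\rho$ and normal weight $\chi_j$. At its other fixed point it has the opposite weights. Hence
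\begin{equation}\label{eq:selfint}
2\chi_j=-(\Gamma_j^2)\,q_j(\rho)\rho .
\end{equation}
Thus $\Gamma_0^2=-k<0$, and $\Gamma_0$ is the negative section of the ruling.

Let $d$ be the degree of $\Gamma_1$ over the base. Since the ruling is equivariant, $d=q_0(\rho)/q_1(\rho)$ is a power of $p$. Since $\Gamma_1$ is disjoint from $\Gamma_0$, we have $\Gamma_1^2=d^2k$, and its genus is $(d-1)(dk-2)/2$. So either $d=1$, or $d=2$ and $k=1$. Moreover \eqref{eq:selfint} gives $\chi_1=-d\chi_0$, and $\chi_0=q_1(\rho)\rho$ when $d=2$.

Finally, $U_\rho$ fixes $C$ pointwise and has only one fixed point on the base. So $C$ is a fibre of the ruling, which gives the remaining assertions.
\end{proof}

In case (b), $F$ is the blow-up of $\PP^2$ at the strange point of a conic; compare the subgroups of $\SL_2$ in characteristic $2$ found by Knop \cite{Kno95}.

Put $\chi=\chi_0$ in case (a), and $\chi=\chi_j$ in case (b). The group scheme $S=\ker(\chi|_T)$ fixes $C$ pointwise. Comparing the tangent spaces at $o_0$ and $o_1$, we obtain a congruence of multisets
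\begin{equation}\label{eq:congruence}
\{q_0(\gamma)\gamma\}_{\gamma\in\Psi}\equiv\{q_1(\gamma)\gamma\}_{\gamma\in\Psi}\pmod{\Z\chi}.
\end{equation}

\begin{lemma}\label{lem:closed}
The group $Q_j$ is smooth, except possibly when $p=2$ and one of the following holds:
\begin{itemize}
\item $G$ has type $B_m$ with $m\geq2$, and $Q_j=KP^{\beta_j}$;
\item $G$ has type $G_2$, the root $\beta_j$ is short, and $q_{Q_j}=1$ on long roots.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta$ be the highest root or, if the very special isogeny exists, the highest short root. The line $\g_{-\theta}$ is $B^-$-stable; in the second case it is the lowest weight space of $\Lie(K)$. The root $\theta$ has full support, so $q_j(\theta)=q_{Q_j}(\theta)$.

Suppose that $q_j(\theta)>1$. Then $\Lie(R_j)$ contains $\g_{-\theta}$. Being $U$-stable, it contains the $G$-submodule generated by $\g_{-\theta}$. This submodule is an ideal that contains $\g_\theta$ and acts trivially on $E_j$. So $[\g_\theta,\g_{-\theta}]$ acts trivially on $E_j$, and it is killed by the differential of $\chi_j$.

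Therefore $\theta^\vee(\boldsymbol\mu_p)$ acts trivially on the tangent space of $\widetilde X$ at $o_j$, and hence on $\widetilde X$. It is thus central, which means that $p$ divides $\langle\gamma,\theta^\vee\rangle$ for every root $\gamma$. This only happens when $p=2$ and $\theta$ is a short root of $B_m$. The lemma now follows from Theorem~\ref{th:maccan}. In the case excluded there, the two long roots on which $q_{Q_j}$ is defined are conjugate under $W_j$, and one of them is the highest root.
\end{proof}

\begin{lemma}\label{lem:constant}
If $q_0=q_1$, then $H$ contains the kernel of $\chi_0\colon R_0\to\Gm$.
\end{lemma}

\begin{proof}
We have $R_0=R_1$, and we are in case (a) of Lemma~\ref{lem:surface}. Let $U'$ be the unipotent radical of the parabolic subgroup opposite to $P$. The morphism $\psi$ is a finite bijective morphism of smooth varieties. So $U'\times C$ is finite and flat over an open subset of $\widetilde X$ containing $C$. By base change, the closed subscheme
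\[
D=\{(u,c)\in U'\times C\mid u^{-1}c\in C\}
\]
is finite and flat over $C$. By transversality, its fibre over $o_j$ is $U'\cap R_j$.

The direct image of $\cO_D$ on $C\simeq\PP^1$ is a $T$-linearized vector bundle whose fibres at $o_0$ and $o_1$ are isomorphic $T$-modules. It thus has degree $0$. It is generated by the global sections coming from $\K[U']$, so it is trivial, and $D=(U'\cap R_0)\times C$.

Hence $R_0=(U'\cap R_0)P$ stabilizes $C$. It fixes $o_0$ and $o_1$, so it acts on $C$ through $\chi_0$.
\end{proof}

\subsection{Solving the congruence}

\begin{proposition}\label{prop:numerics}
Up to exchanging the indices and to diagram automorphisms, one of the following holds.
\begin{enumerate}[\rm(E1),start=0]
\item $q_0=q_1=1$.
\item $p=3$, $G$ has type $A_2$, both $Q_j$ are smooth, and $\chi_0=-\chi_1=\beta-\alpha$.
\item $p=2$, $(G,\alpha,\beta)=(D_m,\alpha_{m-1},\alpha_m)$ with $m\geq3$, both $Q_j$ are smooth, and $\chi_0=-\chi_1=\beta-\alpha$.
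\item $p=2$, $(G,\alpha,\beta)=(B_m,\alpha_i,\alpha_{i+1})$, $Q_0=KP^\alpha$, $Q_1=P^\beta$, $\chi_0=\varepsilon_{i+1}$ and $\chi_1=-2\varepsilon_{i+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Throughout, (a) and (b) refer to Lemma~\ref{lem:surface}, and we put $c=q_1(\alpha)=\langle\chi_1,\alpha^\vee\rangle$. Note that $b=q_0(\beta)$ and $a\in\{c/2,c,2c\}$ are powers of $p$. By Corollary~\ref{cor:dichotomy} and Lemma~\ref{lem:closed} there are four cases.

\smallskip
\textbf{Case 1: both $Q_j$ are smooth.} Then $q_0=1$ outside $\Psi_\beta$ and $q_1=1$ outside $\Psi_\alpha$.

Suppose that (b) holds, say with $j=0$. Then $\rho\in\Psi_\beta$, so the linear form ``coefficient of $\alpha$'' kills $\chi$. Summing this form over \eqref{eq:congruence} gives $q_1=1$ on $\Psi_\alpha$. But $c$ is even, since $\chi_1=-2\chi_0$. So (a) holds, and
\[
q_1(\gamma)=a\langle\varpi_\alpha,\gamma^\vee\rangle\ \text{ on }\Psi_\alpha,\qquad q_0(\gamma)=b\langle\varpi_\beta,\gamma^\vee\rangle\ \text{ on }\Psi_\beta .
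\]
Let $I=\{\gamma\in\Psi_\alpha\mid q_1(\gamma)>1\}$ and $J=\{\gamma\in\Psi_\beta\mid q_0(\gamma)>1\}$. By (a), no element of $I\cup J$ is proportional to $\chi$. In the group ring of $X^*(T)/\Z\chi$, the congruence \eqref{eq:congruence} reads
\begin{equation}\label{eq:IJ}
\sum_{\gamma\in I}\bigl(e^\gamma-e^{q_1(\gamma)\gamma}\bigr)=\sum_{\gamma\in J}\bigl(e^\gamma-e^{q_0(\gamma)\gamma}\bigr).
\end{equation}
On a given ray of $M/\R\chi$, a shortest exponent can only occur in positive terms. Hence:
\begin{itemize}
\item[$(*)$] every ray of $M/\R\chi$ that meets $I\cup J$ contains some $\gamma\in I$ and $\gamma'\in J$ with $\gamma'-\gamma\in\Z\chi$.
\end{itemize}
Assume that (E0) fails. Then $I$ and $J$ are both non-empty. Let $\lambda(\gamma)$ be the restriction of $\gamma$ to the coroots of $\Delta\setminus\{\alpha,\beta\}$. Since $\lambda(\chi)=0$, we have $\lambda(\gamma)=\lambda(\gamma')$ in $(*)$.

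Suppose first that $\alpha$ and $\beta$ are adjacent. Then $\Psi_\alpha$ and $\Psi_\beta$ are supported on opposite sides of the edge joining them. So $(*)$ forces $\lambda=0$ on $I\cup J$.

If $G$ has rank at least $3$, we may assume that $\lambda(\alpha)\neq0$, so that $\alpha\notin I$ and $a=1$. As $I\neq\emptyset$, the root $\alpha$ is the first vertex of a component of $\Delta\setminus\{\beta\}$ of type $B_k$ with $k\geq2$. So $G$ has type $B_m$. The component on the side of $\beta$ has type $A$, and $J\neq\emptyset$, so $\beta\in J$ and $\lambda(\beta)=0$. Thus $\beta=\alpha_1$, $\alpha=\alpha_2$, $\gamma'=\varepsilon_1-\varepsilon_2$ and $\gamma=\varepsilon_2$. But $\gamma'-\gamma=3\varpi_\beta-2\varpi_\alpha$ is not a multiple of $b\varpi_\beta-\varpi_\alpha$.

So $G$ has rank $2$, with $I=\{\alpha\}$ and $J=\{\beta\}$. Then \eqref{eq:IJ} gives $\alpha\equiv\beta$ and $a\alpha\equiv b\beta$. Hence $a=b>1$ and
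\[
\beta-\alpha=(2-\langle\alpha,\beta^\vee\rangle)\varpi_\beta-(2-\langle\beta,\alpha^\vee\rangle)\varpi_\alpha\in\Z\,a(\varpi_\beta-\varpi_\alpha).
\]
This forces type $A_2$ and $a=3$, which is (E1).

Suppose now that $\alpha$ and $\beta$ are not adjacent.
\begin{itemize}
\item $(A_m,\alpha_1,\alpha_m)$ with $m\geq4$. The sets $\lambda(\Psi_\alpha)$ and $\lambda(\Psi_\beta)$ consist of the weights of $\K^{m-1}$ and of its dual, in some order. They are disjoint, contrary to $(*)$.
\item $(B_3,\alpha_1,\alpha_3)$ and $(C_3,\alpha_1,\alpha_3)$. The root $\varepsilon_2+\varepsilon_3\in\Psi_\beta$ has $\lambda=0$, and no root of $\Psi_\alpha$ does. So $q_0(\varepsilon_2+\varepsilon_3)=1$. In type $C_3$ this number is $2b$. In type $B_3$ the function $q_0$ is constant on $\Psi_\beta$, so $J=\emptyset$. Both are impossible.
\item $(F_4,\alpha_1,\alpha_4)$. The nonzero elements of $\lambda(\Psi_\alpha)$ are vector weights of $B_2$, and those of $\lambda(\Psi_\beta)$ are spin weights. So $\beta\notin J$ and $b=1$. As $\beta$ is the first vertex of $C_3$, we get $J=\emptyset$, which is impossible.
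\item $(D_m,\alpha_{m-1},\alpha_m)$ with $m\geq3$. Here $\gamma=\varepsilon_k-\varepsilon_m$ and $\gamma'=\varepsilon_k+\varepsilon_m$ for some $k<m$. So $\gamma'-\gamma=\beta-\alpha=2(\varpi_\beta-\varpi_\alpha)$ lies in $\Z\chi$. As $a>1$, we get $a=b=2$, which is (E2).
\end{itemize}

In the three remaining cases $p=2$, and we only use \eqref{eq:congruence} modulo $\R\chi$. In Cases~2 and~3, let $u,v\in\{1,2\}$ be the values of $q_{Q_0},q_{Q_1}$ on short roots, with $(u,v)\neq(1,1)$.

\smallskip
\textbf{Case 2: $(B_m,\alpha_i,\alpha_{i+1})$, with some $Q_j$ not smooth.} Put $\varepsilon=\varepsilon_{i+1}$ and write
\[
\chi_0=s\varepsilon+t(\varepsilon_1+\dots+\varepsilon_i).
\]
Then $2s=q_0(\varepsilon)\geq1$ is a power of $2$, and $q_0(\varepsilon\pm\varepsilon_l)=s$ for $l>i+1$. In case (a) we have $t=s-c$. The terms of \eqref{eq:congruence} involving some $\varepsilon_l$ with $l>i+1$ can only match each other. Removing these and the common terms leaves
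\begin{equation}\label{eq:B}
\{\varepsilon_k-\varepsilon,\ u\varepsilon_k\}_{k\leq i}\cup\{2s\varepsilon\}\ \equiv\ \{c(\varepsilon_k-\varepsilon),\ v\varepsilon_k\}_{k\leq i}\cup\{v\varepsilon\}.
\end{equation}

Suppose that $t=0$. Then $\rho=\varepsilon$ and $\chi_1=-c\varepsilon$, and \eqref{eq:B} gives $\{1,u\}=\{c,v\}$. So $u=2=cv$. By Lemma~\ref{lem:surface} we have $c/s=q_0(\varepsilon)/q_1(\varepsilon)=2s/v$, whence $s=1$. If $(c,v)=(2,1)$, we obtain (E3). If $(c,v)=(1,2)$, then $q_0=q_1$, the group $R_0$ contains $K$, and the differential of $\chi_0=\varepsilon$ vanishes on $\Lie(K)$. Lemma~\ref{lem:constant} then gives $K\subset H$. So the non-central normal subgroup $K$ acts trivially on $X$, a contradiction.

We now show that $t\neq0$ is impossible.
\begin{itemize}
\item Let $i\geq2$. No root is proportional to $\chi$, so (a) holds. Pairing with $\alpha_1^\vee,\dots,\alpha_{i-1}^\vee$ shows that the terms of \eqref{eq:B} with a given $k$ match each other. As $\varepsilon_k$ and $\varepsilon$ are independent modulo $\chi$, we get $c=1$, $u=v=2$ and $s=1$. Then $t=0$.
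\item Let $i=1$ and assume (b). The positive roots in the span of $\varepsilon_1,\varepsilon_2$ that are not dominant are $\varepsilon$ and $\alpha$, so $\rho=\alpha$. As $q_0(\alpha)=1$, we get $\chi_1=\alpha$, $\chi_0=-2\alpha$ and $s=2$. Then \eqref{eq:B} becomes $\{0,u\varepsilon,4\varepsilon\}\equiv\{0,v\varepsilon,v\varepsilon\}$, which is false.
\item Let $i=1$ and assume (a). The linear form $\varepsilon_1\mapsto s$, $\varepsilon\mapsto c-s$ kills $\chi$, and gives
\[
\{2s-c,\ us,\ 2s(c-s)\}=\{c(2s-c),\ vs,\ v(c-s)\}.
\]
If $c<s$, the negative entries give $2s=v$, so $s\leq1\leq c$. If $c>2s$, they give $c=1\leq2s$. Both are absurd, and $c\neq s$, so $c=2s$. Then $\chi$ is proportional to $\alpha$, so $c=q_0(\alpha)=1$ by (a). The equality above then gives $u=v=1$, which was excluded.
\end{itemize}

\smallskip
\textbf{Case 3: $(B_3,\alpha_1,\alpha_3)$, with some $Q_j$ not smooth.} Put $\eta=\varepsilon_2+\varepsilon_3=2\varpi_\beta-\varpi_\alpha$. The congruence becomes
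\[
\{\varepsilon_1-\varepsilon_k,\ b\varepsilon_k\}_{k=2,3}\cup\{u\varepsilon_1,\ b\eta\}\ \equiv\ \{c(\varepsilon_1-\varepsilon_k),\ v\varepsilon_k\}_{k=2,3}\cup\{v\varepsilon_1,\ \eta\}.
\]
Pairing with $\alpha_2^\vee$ gives $\{1,b\}=\{c,v\}$ and $\{u\varepsilon_1,b\eta\}\equiv\{v\varepsilon_1,\eta\}$. If $v=1$ then $u=2$, and the last relation fails: compare the sums of the lengths in $M/\R\chi$, where $\varepsilon_1=\varpi_\alpha$ is nonzero.

So $v=b=2$ and $c=1$. The only positive root that can be proportional to $\chi$ is $\eta$. Thus (b) would have $j=0$ and would make $c$ even. Hence (a) holds and $\chi_0=\eta$. But $q_0(\eta)=2$ and $q_1(\eta)=1$, contrary to (a).

\smallskip
\textbf{Case 4: type $G_2$, with $\alpha$ short and $Q_0$ not smooth.} Here $Q_1$ is smooth. Put $u=q_0(\alpha)=q_0(\alpha+\beta)$ and $v=q_0(2\alpha+\beta)$. Since $(u,v)\neq(1,1)$, the space $\Lie(R_0)$ contains $X_{-\alpha-\beta}$ or $X_{-2\alpha-\beta}$. Under the adjoint action of $U_\alpha$, each of these vectors acquires an $X_{-\beta}$-component with structure constant $\pm3$. As $\Lie(R_0)$ is $B$-stable, it contains $X_{-\beta}$, so $b\geq2$.

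The linear form $\varpi_\alpha\mapsto b$, $\varpi_\beta\mapsto a$ kills $\chi$. Applied to the terms of \eqref{eq:congruence} indexed by $\alpha$, $\alpha+\beta$, $2\alpha+\beta$ and $\beta$, it gives
\[
\{u(2b-a),\ u(a-b),\ vb,\ b(2a-3b)\}=\{c(2b-a),\ a-b,\ b,\ 2a-3b\}.
\]
If $a\leq b$, the sum of the negative entries is strictly smaller on the left. If $a\geq2b$, the sum of the positive entries is strictly larger on the left. So this case does not occur.
\end{proof}

\subsection{Recovering the stabilizer}

\begin{proposition}\label{prop:unique}
In case \textup{(E0)}, $(\alpha,\beta)$ is a Pasquier pair and $X\simeq X(G,\alpha,\beta)$. In each of the cases \textup{(E1)}, \textup{(E2)}, \textup{(E3)}, the $G$-variety $X$ is determined by $(G,\alpha,\beta)$, and $\Lie(H)$ is not $T$-stable.
\end{proposition}

\begin{proof}
The complement of $G/H$ in $X$ has codimension at least $2$. So $\Pic(G/H)=\Z L$ and $X=\operatorname{Proj}\bigoplus_k H^0(G/H,L^k)$. It therefore suffices to determine $H$.

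In all four cases $C$ is transversal to $E_0$, so $\psi^{-1}(E_0)=G/P$ as schemes. The flat morphism $\psi$ thus has degree $\delta=\prod_{\gamma\in\Psi}q_0(\gamma)$. The stabilizer of the point of $G\times^PC$ above $x$ is
\[
H_0=\ker(\chi_0\colon P\to\Gm).
\]
So $H/H_0$ is a finite scheme of length $\delta$.

In case (E0) we get $H=H_0$. Lemma~\ref{lem:blowup} gives $\chi_0=\varpi_\beta-\varpi_\alpha$. It also gives $\langle\varpi_\beta,\gamma^\vee\rangle=1$ on $\Psi_\beta$, and symmetrically on $\Psi_\alpha$. This rules out the first vertex of $B_k$ for $k\geq2$, so $(\alpha,\beta)$ is a Pasquier pair and $X\simeq X(G,\alpha,\beta)$.

In the other three cases $\delta=p^l$, with $l=1$, $m-1$, $i+1$ respectively. Put $\alpha'=\alpha+\chi_0$. This is the root $\beta$ in cases (E1) and (E2), and the root $\varepsilon_i$ in case (E3). Let $\g'\subset\g$ be the weight space of $S=\ker(\chi_0|_T)$ containing $\g_{-\alpha}$. It is $\g_{-\alpha}\oplus\g_{-\alpha'}$, with the extra summand $\g_{-\varepsilon_i-\varepsilon_{i+1}}$ in case (E3).

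The tangent weights at $o_0$ that are congruent to $-\alpha$ are $-\alpha$ itself and, in case (E3), $-\varepsilon_i-\varepsilon_{i+1}$. So for each $y\in C$, the action map $\g'\to T_y\widetilde X$ lands in a space of dimension $\dim\g'-1$. Its kernel is $\g_{-\alpha'}$ at $o_0$ and $\g_{-\alpha}$ at $o_1$, as one reads from $q_0$ and $q_1$.

Hence the kernel $\Lie(H)\cap\g'$ at $x$ is a line, and the two limit points of its $T$-orbit in $\PP(\g')$ are $\g_{-\alpha'}$ and $\g_{-\alpha}$. After moving $x$ in its $T$-orbit, this line is spanned by
\[
\xi=X_{-\alpha}+X_{-\alpha'} .
\]
In particular $\Lie(H)$ is not $T$-stable.

Let $H'\subset H$ be the smallest subgroup that contains $H_0$ and whose Lie algebra contains $\xi$. The group $H_0$ contains the derived group of the Levi subgroup of $P$. So $\Lie(H')$ contains the conjugates of $\xi$ under the Weyl group of $P$. These give $1$, $m-1$ and $i$ vectors respectively that are independent modulo $\Lie(P)$. In case (E3) there is one more, namely $[X_\alpha,\xi]\in\pm X_{-\varepsilon_{i+1}}+\Lie(T)$.

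So $\dim\Lie(H')/\Lie(H_0)\geq l$. Comparing the orders of the Frobenius kernels, we see that $H'/H_0$ has length at least $p^l=\delta$. Therefore $H=H'$, and this group only depends on $(G,\alpha,\beta)$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{th:equivariant}]
By Corollary~\ref{cor:dichotomy} and Proposition~\ref{prop:split}, we are in the linked case. By Propositions~\ref{prop:numerics} and~\ref{prop:unique}, it remains to identify $X$ in cases (E1)--(E3).

The varieties of Proposition~\ref{prop:V18} and of Examples~\ref{ex:LG} and~\ref{ex:IG} belong to the linked case, with central kernel and with the required triples $(G,\alpha,\beta)$. None of them has type (E0). Indeed, $V_{18}$ is not a quadric. The variety $\LG(m,2m)$ has index $m+1$, whereas the spinor variety $X(D_m,\alpha_{m-1},\alpha_m)$ has index $2m$. In Example~\ref{ex:IG} the group $Q_0$ is not smooth. So these three varieties realize (E1), (E2) and (E3).

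Finally, a parabolic subgroup containing $U$ contains $T$. Since $\Lie(H)$ is not $T$-stable, $H$ is not strongly horospherical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Projective spaces, quadrics and $\LG(m,2m)$ are homogeneous, and $\IG(i+1,2m+1)=X(C_m,\alpha_i,\alpha_{i+1})$. So the list is complete by Theorem~\ref{th:equivariant} and Proposition~\ref{prop:pasquier}. By Propositions~\ref{prop:pasquier} and~\ref{prop:V18}, the varieties in (2) and (3) are smooth, horospherical, of Picard number one and not homogeneous. Those in (2) have dimension at least $5$, so the classes are disjoint.

It remains to compute the linear algebraic group $A=\Aut^\circ(V_{18})_{\red}$, which contains $\PGL_3$. As $V_{18}$ is not homogeneous, a closed $A$-orbit is $Y_0$ or $Y_1$. An automorphism exchanges these two, so both are $A$-stable. We obtain a homomorphism $A\to\PGL_3\times\PGL_3$ that surjects onto each factor.

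The set $Y_0\cup Y_1$ spans the ambient space of the embedding given by $|h|$. Otherwise it would lie in a $B$-stable member of $|h|$. This divisor would be prime, and so would map onto one of the two $B$-stable hyperplane sections of $\mathbf{Q}^4$. But neither of these contains both closed orbits.

An automorphism fixing $Y_0\cup Y_1$ pointwise thus acts by a scalar on each of the two linear spans, and is determined by the ratio of these scalars. So the reduced kernel of $A\to\PGL_3\times\PGL_3$ is finite or is a one-dimensional torus. Such a torus would be central in $A$ and would act on $G/H$ by equivariant automorphisms. The reduced normalizer of $H$, which lies in $B$, would then have dimension $\dim H+1=\dim B$. This contradicts Theorem~\ref{th:equivariant}.

So the kernel is finite, and the image is either $8$-dimensional or all of $\PGL_3\times\PGL_3$. In the second case a torus of dimension $4$ would act faithfully on $V_{18}$, which would then be toric and hence $\PP^4$. Therefore $A=\PGL_3$.
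\end{proof}

\end{document}
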